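\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{{\EuScript B}}
\newcommand{\Res}{{\EuScript R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\rh}{{\mathrm H}}
\newcommand{\s}{{\mathrm s}}
\newcommand{\ks}{k^{\mathrm s}}
\newcommand{\sst}{{\mathrm{ss}}}
\newcommand{\Gm}{{\mathbb G}_m}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\pfaff}{Pfaff}

\begin{document}

\title[Pairs of quaternion Hermitian forms]
{On rational orbits of pairs of quaternion Hermitian forms}
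\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over an arbitrary field, of Taniguchi's
parameterization of the rational orbits of the inner forms of the
prehomogeneous vector spaces of $D_5$ and $E_7$ type.
An eigenspace decomposition shows that a semi-stable pair of Hermitian
forms over a quaternion algebra $\B$ is a reduced norm
$\B\otimes L\to L$, read modulo a subspace of $L$ of codimension two.
The orbits and the stabilizers follow without Galois cohomology and
without distinguishing cases for the separable algebra $L$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The purpose of this paper is to prove by linear algebra the main theorem
of Taniguchi \cite{taniguchi}, which extends the orbit parameterizations
of Wright--Yukie \cite{wryu} and Kable--Yukie \cite{kayu} to pairs of
quaternion Hermitian forms.

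Fix an arbitrary field $k$ and a quaternion $k$-algebra $\B$, with
conjugation $b\mapsto b^\ast$ and reduced norm $\cN$.
Write $h^\iota$ for the conjugate transpose of a matrix $h$ over $\B$,
and $\rh_n(\B)$ for the space of $n\times n$ matrices $h=h^\iota$ whose
diagonal entries lie in $k$. (The last condition is automatic unless the
characteristic is $2$, where it is needed to make $\rh_n(\B)$ a form of
$\wedge^2k^{2n}$, as \cite{taniguchi} requires.)
We study
\[
G=\gl_n(\B)\times\gl_2,\qquad V=\rh_n(\B)\otimes k^2.
\]
For $x=(x_1,x_2)\in V$ and a row vector $v=(v_1,v_2)$ put
$x(v)=v_1x_1+v_2x_2$. An element $g=(g_1,g_2)$ acts by
$(gx)(v)=g_1x(vg_2)g_1^\iota$.
The cases $n=2$ and $n=3$ are the $D_5$ type and the $E_7$ type.

The Pfaffian $F_x(v)=\pfaff(x(v))$ is a binary form of degree $n$.
We call $x$ \emph{semi-stable}, and write $x\in V^\sst$, if the
discriminant of $F_x$ is non-zero. For $x\in V^\sst(k)$, the zero scheme
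$Z_x\subset\mathbb P^1$ of $F_x$ is the spectrum of a separable algebra
$L_x$. Its isomorphism class depends only on the orbit of $x$, so we have
a map
\[
\Psi\colon G(k)\backslash V^\sst(k)\longrightarrow\cA_n,
\qquad G(k)x\longmapsto L_x
\]
to the set $\cA_n$ of separable $k$-algebras of degree $n$ up to
isomorphism. Let $G_x^\circ$ be the identity component of the stabilizer
$G_x$.

\begin{thm}[Theorem \ref{thm:D5}, Theorem \ref{thm:E7}]\label{thm:main}
The map $\Psi$ is surjective for $n=2,3$.
\begin{enumerate}[{\rm (1)}]
\item
If $n=2$, then $\Psi$ is bijective, and for every $x\in V^\sst(k)$ the
algebraic $k$-groups $G_x^\circ$ and $(\B\otimes L_x)^\times$ are
isomorphic.
\item
If $n=3$, then for every $L\in\cA_3$ the fiber $\Psi^{-1}(L)$ is in
bijection with
\[
\bigl(k^\times\cdot\cN((\B\otimes L)^\times)\bigr)
\backslash L^\times/\aut_k(L).
\]
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{taniguchi}. For $n=3$ we also recover the
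description of $G_x^\circ$ and the explicit orbit representatives given
there; see Theorem \ref{thm:E7} and Remark \ref{rem:explicit}.

The proof in \cite{taniguchi} uses non-abelian Galois cohomology.
It takes as input Yukie's theorem that $V^\sst$ is a single orbit over
the separable closure, and the component group of the stabilizer found in
\cite{wryu}. It then computes a base point and its stabilizer for each of
the five splitting types of $L$, and checks that two actions of
$\aut_k(L)$ agree. Pollack \cite{pollack} later treated these spaces in
characteristic $0$, over rings as well as fields, by means of polynomial
identities which he calls lifting laws.

We regard $x$ as a quadratic map $\B^n\to k^2$ and show that, if $x$ is
semi-stable, this map is isomorphic to
\begin{equation}\label{eq:model}
\B\otimes L\overset{\cN}{\longrightarrow}L\longrightarrow L/K,
\end{equation}
where $L=L_x$ and $K$ is a subspace of codimension two.
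For $n=2$ we must have $K=0$, so there is one orbit for each $L$.
For $n=3$ the subspace $K$ is the line through a unit of $L$, and this
unit gives the parameter in (2).

The ingredients are not new. The passage from Hermitian to quadratic
forms is due to Jacobson \cite{jacobson}. The eigenspace decomposition of
a pair of forms goes back to Weierstrass; for general fields see
\cite{williamson,scharlau,waterhouse}. Describing a pair of matrices as a
multiplication followed by a projection to a rank two quotient is the idea
of Bhargava \cite{bhargava} and Wood \cite{wood}, and Pollack
\cite{pollack} gave quaternionic versions of Bhargava's constructions.
Closest in method is Ishitsuka's treatment of pairs of quadratic forms
\cite[\S1.2]{ishitsuka}. It uses a generator of $L$, which requires $k$ to
be large enough, and follows this generator under M\"obius
transformations. Ishitsuka--Ito \cite{isit} handle pairs of symmetric
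matrices over all fields by Grothendieck duality.
Our simplification is to take the subspace $K$ as the invariant and to
define the action of $L$ by its idempotents. The group $\gl_2$ then only
changes the basis of $L/K$, and no generator of $L$ is needed. Thus one
argument covers all $n$, all $L$ and all $k$. It uses no result on
prehomogeneous vector spaces.

Section \ref{sec:review} contains two standard lemmas, with proofs.
In Section \ref{sec:orbits} we establish the normal form \eqref{eq:model}
for every $n\ge2$, and then specialize to the $D_5$ and $E_7$ types.

\bigskip
{\bf Notation.}
We write $\ks$ for a separable closure of $k$ and put
$\Gamma=\gal(\ks/k)$. For a $k$-vector space $X$ and a commutative
$k$-algebra $R$, put $X_R=X\otimes R$ and $X^\s=X\otimes\ks$.
Maps keep their names after extension of scalars. Since
$(X^\s)^\Gamma=X$, a $\Gamma$-equivariant linear map $X^\s\to Y^\s$ is
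defined over $k$. Separable algebras are commutative. For $L\in\cA_n$ we
denote by $e_1,\dots,e_n$ the primitive idempotents of
$L^\s\cong(\ks)^n$. They correspond $\Gamma$-equivariantly to the
$\ks$-points of $\operatorname{Spec}L$, and this $\Gamma$-set determines
$L$. Restriction of scalars is denoted by $\Res_{L/k}$.
Stabilizers are taken as group schemes. For $n=2,3$ they turn out to be
smooth, so they agree with the reduced stabilizers.

\section{Review of Hermitian forms}\label{sec:review}

The Pfaffian is the form of degree $n$ on $\rh_n(\B)$ with
$\pfaff(1_n)=1$ whose square is the reduced norm $\cN$ of
$\mathrm M_n(\B)$. It satisfies $\pfaff(ghg^\iota)=\cN(g)\pfaff(h)$; see
\cite[\S2]{kmrt}.

Let $\cT(b)=b+b^\ast$. We view $\B^n$ as the left $\B$-module of row
vectors. For $h\in\rh_n(\B)$,
\[
q_h(m)=mhm^\iota=\sum_ih_{ii}\cN(m_i)+\sum_{i<j}\cT(m_ih_{ij}m_j^\ast)
\]
is a scalar-valued quadratic form on $\B^n$, and $q_h(bm)=\cN(b)q_h(m)$
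for $b\in\B$. Its polar form $q_h(m+m')-q_h(m)-q_h(m')$ is
$\cT(mh{m'}^\iota)$. The words \emph{orthogonal} and \emph{radical} always
refer to the polar form. Since the pairing $\cT(bc^\ast)$ on $\B$ is
non-degenerate, $q_h$ determines $h$, and its radical is the
$\B$-submodule $\{m\mid mh=0\}$. All this remains true after extension of
scalars.

\begin{lem}\label{lem:radical}
Let $h\in\rh_n(\B)^\s$. The radical of $q_h$ is non-zero if and only if
$\pfaff(h)=0$, and its dimension over $\ks$ is divisible by $4$.
\end{lem}
\begin{proof}
The first assertion holds because $h$ is invertible if and only if
$\cN(h)\ne0$. For the second, identify $\B^\s$ with $\mathrm M_2(\ks)$.
Then $b^\ast=J\,{}^tb\,J^{-1}$ with
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and the
conditions on $h$ say that the $2n\times2n$ matrix
$h\cdot\mathrm{diag}(J,\dots,J)$ is alternating. Hence $h$ has even
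corank. An element $m\in(\B^\s)^n$ is a $2\times2n$ matrix, so the
dimension of $\{m\mid mh=0\}$ is twice this corank.
\end{proof}

\begin{lem}\label{lem:free}
Let $L\in\cA_n$, and let $M$ be a left $\B_L$-module such that
$\dim_{\ks}e_iM^\s=4$ for all $i$. Then $M\cong\B_L$.
\end{lem}
\begin{proof}
Treating the factors of $L$ separately, we may assume that $L$ is a field.
Then $\B_L$ is a simple algebra, so its finite dimensional modules are
determined by their dimensions. Both $M$ and $\B_L$ have dimension
$4[L:k]$ over $k$.
\end{proof}

\section{Rational orbits of the $D_5$ and $E_7$ types}\label{sec:orbits}

\subsection{A general normal form}
In this subsection $n\ge2$ is arbitrary. To $x\in V(k)$ we attach the map
$q_x={}^t(q_{x_1},q_{x_2})\colon\B^n\to k^2$.

\begin{defn}
Let $M$ be a free left $\B$-module of rank $n$ and $W$ a two-dimensional
$k$-vector space. A \emph{pencil} is a quadratic map $q\colon M\to W$
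which equals some $q_x$ in suitable bases. An \emph{isomorphism} from $q$
to $q'\colon M'\to W'$ is a pair $(\phi,\psi)$ of a $\B$-linear bijection
$\phi\colon M\to M'$ and a $k$-linear bijection $\psi\colon W\to W'$ with
$q'\circ\phi=\psi\circ q$.
\end{defn}

We have $q_{gx}(mg_1^{-1})=g_2q_x(m)$. So the $G(k)$-orbits in $V(k)$ are
the isomorphism classes of pencils, and $G_x$ is the automorphism group of
$q_x$.

For a non-zero linear form $v$ on $W^\s$, let $M_v\subset M^\s$ be the
radical of $v\circ q$. If $M_v\ne0$, we call the line $\ks v$ a
\emph{singular point} of $q$, and $M_v$ a \emph{radical} of $q$.
Isomorphisms carry radicals to radicals. Since $v\circ q_x=q_{x(v)}$,
Lemma \ref{lem:radical} shows that the singular points of $q_x$ are the
zeros of $F_x$ in $\mathbb P^1(\ks)$. Thus a pencil is semi-stable if and
only if it has exactly $n$ singular points, and these then form the
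$\Gamma$-set $Z_x(\ks)$.

Now let $L\in\cA_n$, let $\pi\colon L\to W$ be $k$-linear, and consider
$\pi\circ\cN\colon\B_L\to W$. A $k$-basis $\omega_1,\dots,\omega_n$ of $L$
is a $\B$-basis of $\B_L$, and
$\cN(\sum m_i\omega_i)=\sum_{i,j}m_im_j^\ast\,\omega_i\omega_j$.
Hence $\pi\circ\cN$ is a pencil, with matrix
\begin{equation}\label{eq:matrix}
\bigl(\pi(\omega_i\omega_j)\bigr)_{i,j}\in\rh_n(\B)\otimes W.
\end{equation}

\begin{lem}\label{lem:model}
The pencil $\pi\circ\cN$ is semi-stable if and only if any two of
$\pi(e_1),\dots,\pi(e_n)$ are linearly independent. In this case its
radicals are $\B^\s e_1,\dots,\B^\s e_n$, and its image under $\Psi$ is
$L$.
\end{lem}
\begin{proof}
For $b_1,\dots,b_n\in\B^\s$ we have
\begin{equation}\label{eq:diagonal}
(\pi\circ\cN)\Bigl(\sum b_ie_i\Bigr)=\sum\cN(b_i)\,\pi(e_i).
\end{equation}
So $M_v$ is the sum of those $\B^\s e_i$ for which $v(\pi(e_i))=0$.
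If some $\pi(e_i)$ vanishes, every point is singular. Otherwise the
singular points are the annihilators of the vectors $\pi(e_i)$, and there
are $n$ of them exactly when no two of these vectors are proportional.
In that case, sending $e_i$ to the annihilator of $\pi(e_i)$ is a
$\Gamma$-equivariant bijection onto the set of singular points, which
gives the last assertion.
\end{proof}

The condition of the lemma forces $\pi$ to be surjective, so we can
express it in terms of $K=\ker\pi$.

\begin{defn}
A $k$-subspace $K\subset L$ of codimension two is \emph{admissible} if
$K^\s\cap(\ks e_i+\ks e_j)=0$ for all $i\ne j$. For such $K$, let
$q_K$ be the semi-stable pencil
\[
q_K\colon\B_L\longrightarrow L/K,\qquad m\longmapsto\cN(m)+K.
\]
\end{defn}

\begin{prop}\label{prop:normal}
For every $x\in V^\sst(k)$, there is an admissible $K\subset L_x$ with
$q_x\cong q_K$.
\end{prop}
\begin{proof}
Put $q=q_x$, $M=\B^n$ and $L=L_x$. Let $z_i\in Z_x(\ks)$ be the singular
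point corresponding to $e_i$, and $M_i\subset M^\s$ its radical.

Since $\ks$ is infinite, there is a basis $u,u'$ of $(\ks)^2$ with $x(u')$
invertible. Then $z_i$ is spanned by $u-t_iu'$ for distinct
$t_1,\dots,t_n\in\ks$, and $M_i$ is the $t_i$-eigenspace of
$m\mapsto m\,x(u)x(u')^{-1}$. Hence the sum of the $M_i$ is direct.
Each has dimension at least $4$ by Lemma \ref{lem:radical}, while
$\dim M^\s=4n$. Therefore
\[
M^\s=M_1\oplus\dots\oplus M_n,\qquad\dim M_i=4.
\]
For $i\ne j$, the spaces $M_i$ and $M_j$ are orthogonal for $v\circ q$
when $v\in z_i$ and when $v\in z_j$, hence by linearity for every $v$.

Let $e_i$ act on $M^\s$ as the projection onto $M_i$. As $\Gamma$ permutes
the $e_i$ and the $M_i$ in the same way, the resulting homomorphism
$L^\s\to\End_{\B}(M)^\s$ is defined over $k$. So $M$ is a $\B_L$-module,
and by Lemma \ref{lem:free} we may identify it with $\B_L$.
Then $M_i=\B^\s e_i$, and orthogonality gives
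\[
q\Bigl(\sum b_ie_i\Bigr)=\sum\cN(b_i)\,q(e_i)\qquad(b_i\in\B^\s).
\]
The linear map $\pi\colon L^\s\to(\ks)^2$ with $\pi(e_i)=q(e_i)$ is
$\Gamma$-equivariant, because $q$ is. So $\pi$ is defined over $k$, and
$q=\pi\circ\cN$ by \eqref{eq:diagonal}. By Lemma \ref{lem:model},
$K=\ker\pi$ is admissible and $q\cong q_K$.
\end{proof}

We let $\aut_k(L)$ act on $\B_L=\B\otimes L$ through the second factor.

\begin{prop}\label{prop:isom}
Let $K,K'\subset L$ be admissible. The isomorphisms from $q_K$ to $q_{K'}$
are exactly the pairs
\begin{equation}\label{eq:isom}
\phi(m)=\sigma(m)\,b^\ast,\qquad\psi(l+K)=\sigma(l)\,\cN(b)+K',
\end{equation}
where $\sigma\in\aut_k(L)$ and $b\in\B_L^\times$ satisfy
$K'=\sigma(K)\,\cN(b)$.
\end{prop}
\begin{proof}
These pairs are isomorphisms because $\cN$ is multiplicative.
Conversely, let $(\phi,\psi)$ be an isomorphism. Then $\phi$ permutes the
radicals $\B^\s e_i$. So conjugation by $\phi$ permutes the projections
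$e_i$, and preserves the subalgebra $L^\s$ of $\End_k(\B_L)^\s$.
Being defined over $k$, it induces some $\sigma\in\aut_k(L)$. That is,
$\phi(lm)=\sigma(l)\phi(m)$ for $l\in L$.

Since $\phi$ is also $\B$-linear, $\phi(m)=\sigma(m)b^\ast$ with
$b^\ast=\phi(1)$, and $b$ is a unit because $\phi$ is bijective.
The equation $\psi\circ q_K=q_{K'}\circ\phi$ now says that the second
formula of \eqref{eq:isom} holds whenever $l$ is a norm. The norms span
$L$, because $\cN(m+1)-\cN(m)-\cN(1)=\cT(m)$ takes every value in $L$.
So the formula holds for all $l$. As $\psi$ is injective,
$\sigma(l)\cN(b)\in K'$ if and only if $l\in K$.
\end{proof}

Lemma \ref{lem:model} and the two propositions give the fibers of $\Psi$.

\begin{cor}\label{cor:fiber}
For $L\in\cA_n$, the map $K\mapsto q_K$ identifies $\Psi^{-1}(L)$ with the
set of admissible subspaces of $L$ modulo the relation
$K\sim\sigma(K)\,\cN(b)$, where $\sigma\in\aut_k(L)$ and
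$b\in\B_L^\times$.
\end{cor}

It remains to find the stabilizer. Let
$H_K\subset\Res_{L/k}(\B_L^\times)$ be the closed subgroup given, for
commutative $k$-algebras $R$, by
\[
H_K(R)=\{b\in(\B_L\otimes R)^\times\mid K_R\,\cN(b)=K_R\}.
\]

\begin{prop}\label{prop:stabilizer}
If $q_x\cong q_K$, then $G_x^\circ\cong H_K^\circ$ over $k$.
\end{prop}
\begin{proof}
Identify $G_x$ with the automorphism group of $q_K$. Let $C\subset G_x$ be
the closed subgroup of those $(\phi,\psi)$ for which $\phi$ commutes with
$L$. The second paragraph of the preceding proof, with $\sigma=1$, is
valid over every $R$. Hence \eqref{eq:isom} with $\sigma=1$ is an
isomorphism of group schemes $H_K\cong C$, and it suffices to show that
$G_x^\circ\subset C$.

This can be checked over $\ks$. Let $R$ be a commutative $\ks$-algebra and
$(\phi,\psi)\in G_x^\circ(R)$. The connected group $G_x^\circ$ acts
trivially on the finite \'etale scheme $Z_x$. So if $v$ spans the $i$-th
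singular point, then $v\circ\psi\in R^\times v$. Thus $\phi$ multiplies
$v\circ q_K$ by a unit, and preserves its radical $\B_Re_i$. As this holds
for every $i$, the map $\phi$ commutes with all the $e_i$, and hence with
$L$.
\end{proof}

\subsection{The $D_5$ type}
Let $n=2$. The only subspace of $L\in\cA_2$ of codimension two is $K=0$,
and it is admissible. The group $H_0$ is all of $\Res_{L/k}(\B_L^\times)$,
which is connected since it becomes $\gl_2\times\gl_2$ over $\ks$.
Corollary \ref{cor:fiber} and Proposition \ref{prop:stabilizer} therefore
give the following.

\begin{thm}\label{thm:D5}
Let $n=2$.
\begin{enumerate}[{\rm (1)}]
\item
The map $\Psi$ is bijective. The orbit over $L\in\cA_2$ is that of the
reduced norm $\cN\colon\B_L\to L$.
\item
We have $G_x^\circ\cong\Res_{L_x/k}(\B_{L_x}^\times)$ for every
$x\in V^\sst(k)$.
\end{enumerate}
\end{thm}

\subsection{The $E_7$ type: Statements}
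Let $n=3$ and $L\in\cA_3$. Choose a basis $\omega_1,\omega_2,\omega_3$ of
$L$ and a linear map $\rho\colon L\to k^2$ with kernel $k\cdot1$.
For $\delta\in L^\times$ put
\begin{equation}\label{eq:xdelta}
x_\delta=\bigl(\rho(\delta\omega_i\omega_j)\bigr)_{i,j}\in V(k).
\end{equation}

\begin{thm}\label{thm:E7}
Let $n=3$.
\begin{enumerate}[{\rm (1)}]
\item
For every $L\in\cA_3$, the map $\delta\mapsto x_\delta$ induces a
bijection
\[
\bigl(k^\times\cdot\cN(\B_L^\times)\bigr)\backslash L^\times/\aut_k(L)
\longrightarrow\Psi^{-1}(L).
\]
In particular $\Psi$ is surjective.
\item
Let $x\in V^\sst(k)$ and $L=L_x$. With $\varphi(t,b)=t\cN(b)$, we have an
exact sequence of algebraic groups over $k$
\[
1\longrightarrow G_x^\circ
\longrightarrow\Gm\times\Res_{L/k}(\B_L^\times)
\overset{\varphi}{\longrightarrow}\Res_{L/k}(\Gm)
\longrightarrow1.
\]
\end{enumerate}
\end{thm}

\subsection{The $E_7$ type: Proofs}

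\begin{proof}[Proof of Theorem \ref{thm:E7}]
(1) A subspace of $L$ of codimension two is a line. It is admissible if
and only if all three coordinates of a generator with respect to
$e_1,e_2,e_3$ are non-zero, that is, the generator is a unit. So the
admissible subspaces are the lines $K=k\delta^{-1}$ with
$\delta\in L^\times$. Such a line is the kernel of
$l\mapsto\rho(\delta l)$, so $q_K\cong q_{x_\delta}$ by \eqref{eq:matrix}.
Finally, $k{\delta'}^{-1}=\sigma(k\delta^{-1})\cN(b)$ if and only if
$\delta'\in k^\times\cN(b^{-1})\sigma(\delta)$. The assertion now follows
from Corollary \ref{cor:fiber}.

(2) For $K=k\delta^{-1}$ we have $H_K(R)=\{b\mid\cN(b)\in R^\times\}$, so
$b\mapsto(\cN(b)^{-1},b)$ identifies $H_K$ with $\ker\varphi$.
Over $\ks$, the group $H_K$ consists of the triples in $\gl_2^3$ with
equal determinants. As a scheme this is $\Gm\times\mathrm{SL}_2^3$, which
is smooth and connected. Hence $G_x^\circ\cong\ker\varphi$ by Proposition
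\ref{prop:stabilizer}. The map $\varphi$ is surjective, already on
$\ks$-points, because $\det\colon\gl_2\to\Gm$ is.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}\label{rem:explicit}
The three families of representatives in \cite[Theorem 3.17]{taniguchi}
are the following instances of \eqref{eq:xdelta}.
\begin{enumerate}[{\rm (1)}]
\item
For $L=k^3$, take the standard basis and $\rho(l)=(l_2-l_3,\ l_1-l_2)$.
\item
For $L=k\times k(\alpha)$, where $k(\alpha)$ is a quadratic field with
conjugation $\nu$, take the basis $(1,0),(0,1),(0,\alpha)$ and
$\rho(a,l)=(D(l),\ D(\alpha l)-a)$, where
$D(l)=(l-l^\nu)/(\alpha-\alpha^\nu)$.
\item
For a cubic field $L=k(\beta)$, take the basis $1,\beta,\beta^2$ and
$\rho(l)=(D(l),\ D(\beta l))$, where
$D(l)=-\operatorname{Tr}_{L/k}(l/f'(\beta))$ and $f$ is the minimal
polynomial of $\beta$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

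\bibitem{bhargava}
M.~Bhargava,
\emph{Higher composition laws II: On cubic analogues of Gauss composition},
Ann. of Math. \textbf{159} (2004), 865--886.

\bibitem{ishitsuka}
Y.~Ishitsuka,
\emph{Complete intersections of two quadrics and Galois cohomology},
arXiv:1205.5426.

\bibitem{isit}
Y.~Ishitsuka and T.~Ito,
\emph{Sheaf theoretic classifications of pairs of square matrices over
arbitrary fields}, arXiv:1503.07603.

\bibitem{jacobson}
N.~Jacobson,
\emph{A note on hermitian forms},
Bull. Amer. Math. Soc. \textbf{46} (1940), 264--268.

\bibitem{kayu}
A.~C.~Kable and A.~Yukie,
\emph{Prehomogeneous vector spaces and field extensions II},
Invent. Math. \textbf{130} (1997), 315--344.

\bibitem{kmrt}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol,
\emph{The book of involutions},
Amer. Math. Soc. Colloq. Publ. \textbf{44}, 1998.

\bibitem{pollack}
A.~Pollack,
\emph{Lifting laws and arithmetic invariant theory},
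Camb. J. Math. \textbf{6} (2018), 347--449; arXiv:1609.08273.

\bibitem{scharlau}
R.~Scharlau,
\emph{Paare alternierender Formen},
Math. Z. \textbf{147} (1976), 13--19.

\bibitem{taniguchi}
T.~Taniguchi,
\emph{On parameterizations of rational orbits of some forms of
prehomogeneous vector spaces}, arXiv:math/0608657.

\bibitem{waterhouse}
W.~C.~Waterhouse,
\emph{Pairs of quadratic forms},
Invent. Math. \textbf{37} (1976), 157--164.

\bibitem{williamson}
J.~Williamson,
\emph{The equivalence of non-singular pencils of Hermitian matrices in an
arbitrary field}, Amer. J. Math. \textbf{57} (1935), 475--490.

\bibitem{wood}
M.~M.~Wood,
\emph{Parametrization of ideal classes in rings associated to binary forms},
J. Reine Angew. Math. \textbf{689} (2014), 169--199; arXiv:1008.4781.

\bibitem{wryu}
D.~J.~Wright and A.~Yukie,
\emph{Prehomogeneous vector spaces and field extensions},
Invent. Math. \textbf{110} (1992), 283--314.

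\end{thebibliography}

\end{document}
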